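\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dehn}{\operatorname{Dehn}}
\newcommand{\bpq}{B_{pq}}
\newcommand{\bpqp}{B_{pq}^+}
\newcommand{\tbpqp}{\tilde{B}_{pq}^+}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Pinches and conjugator length]{Pinches, snowflakes, and a short route to non-integer conjugator length exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all integers $p>q>0$, Bridson and Riley constructed a finitely presented group $\tbpqp$ with conjugator length function $\CL(n)\simeq n^{\alpha+1}$, where $\alpha=\log_2(2p/q)$. We give a short proof of their theorem. It treats $\tbpqp$ as an HNN extension of $\Z^3$ and rests on the lemmas of Britton and Collins, together with one subadditive function on $\Z^3$. The same argument recovers the conjugator length and annular Dehn functions of the snowflake groups $\bpq$.
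\end{abstract}

\maketitle

\section{Introduction}

The conjugator length function of a group measures how far one may have to search for an element that conjugates one given word to another. Our aim is to explain, as directly as possible, why such a function can grow like a non-integer power of $n$. For conjugate words $u\sim v$ in the generators of a finitely generated group $G$, let $\CL(u,v)$ be the least length of a word $x$ with $x^{-1}ux=v$ in $G$. The \emph{conjugator length function} of $G$ is
\[
\CL_G(n)=\max\{\CL(u,v)\mid u\sim v,\ |u|+|v|\le n\}.
\]
It is studied up to the equivalence $\simeq$ recalled in Section~\ref{s:prelim}; see \cite{BRS} for a survey.

Brady and Bridson \cite{BB} showed that the exponents of Dehn functions are dense in $[2,\infty)$. For conjugator length, Bridson and Riley first realised every positive integer as an exponent \cite{BR1,BR2}, and then proved the following.

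\begin{theorem}[{\cite[Theorem 1.1]{BR}}]\label{t:exists}
Let $p>q$ be positive integers and put $\alpha=\log_2(2p/q)$. Then $n^{\alpha+1}$ is $\simeq$ equivalent to the conjugator length function of a finitely presented group.
\end{theorem}

\begin{corollary}
The exponents of conjugator length functions of finitely presented groups are dense in $[2,\infty)$.
\end{corollary}

Gillis and Wagner \cite{GW} have since used $S$-machines to realise every exponent $\beta\ge2$ that is computable in double-exponential time. This gives a second proof of Theorem~\ref{t:exists}, with different groups and much more machinery. Der\'e and Vandermeersch \cite{DV} obtain a dense set of exponents from nilpotent groups, and the conjugator length functions of finitely generated groups are classified in \cite{GMO,V}.

\medskip

The groups of \cite{BR} are built on the \emph{snowflake groups} of \cite{BB},
\[
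\bpq=\langle a,b,s,t\mid [a,b]=1,\ s^{-1}a^qs=a^pb,\ t^{-1}a^qt=a^pb^{-1}\rangle .
\]
Adjoining a letter $\theta$ that commutes with $b$ produces a group $\bpqp$, which has the central extension
\[
\tbpqp=\left\langle a,b,s,t,\theta,z\ \middle|\
\begin{array}{l} z\text{ central},\ [a,b]=1,\ [b,\theta]=z,\\ s^{-1}a^qs=a^pb,\ t^{-1}a^qt=a^pb^{-1}\end{array}\right\rangle .
\]
We shall prove Theorem~\ref{t:exists} in the following explicit form.

\begin{theorem}[{\cite[Theorem 1.6]{BR}}]\label{t:main}
For all integers $p>q>0$, the group $\tbpqp$ has conjugator length function $\simeq n^{\alpha+1}$.
\end{theorem}

The proof in \cite{BR} first bounds conjugator length in $\bpqp$ by means of annular diagrams, then lifts to $\tbpqp$ and repairs the error in the centre. The repair calls for a description of centralisers, bounds on solutions of linear diophantine equations, preferred representatives of conjugacy classes, and estimates for the word metric on $\langle a,b,\theta\rangle$. We need none of these steps. We stay in $\tbpqp$, where Britton's and Collins' Lemmas show that, after cyclic permutation, a conjugator can be taken either to have length at most $2$ or to be a power of one of $a^q$, $a^pb$, $a^pb^{-1}$, $b$, $\theta$. The power can be read off from a word of length at most $n$ that represents an element of $\langle a,b,z\rangle$, so everything comes down to the distortion of that subgroup.

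The results of \cite{BR} on $\bpq$ and $\bpqp$ play no part in our proof of Theorem~\ref{t:main}, but the following ones drop out of it. Here $\Ann$ is the annular Dehn function (see Section~\ref{s:quot}).

\begin{theorem}[{\cite{BR}}]\label{t:aux}
Both $\bpq$ and $\bpqp$ have conjugator length function $\simeq n$, and $\Ann_{\bpq}(n)\simeq n^{2\alpha}$.
\end{theorem}

\subsection*{Outline}
Section~\ref{s:prelim} sets up the HNN structure. In Section~\ref{s:dist} we estimate the distortion of the base group, and in Section~\ref{s:base} we determine which of its elements are conjugate and deduce the lower bound in Theorem~\ref{t:main}. The upper bound is proved in Section~\ref{s:proof}. Up to that point the only outside input is the classical theory of HNN extensions. Section~\ref{s:quot} contains the proof of Theorem~\ref{t:aux}.

\begin{remark}[Sources of the ideas]
Snowflake words and the distortion exponent $\alpha$ are due to Brady and Bridson \cite{BB}. The subadditivity of $x\mapsto x^{1/\alpha}$ is a familiar tool for these groups; see \cite{CHW}, for example. From \cite{BR} we take the pairs of elements that give the lower bound, the idea of bounding the central exponent by counting uses of the relation $[b,\theta]=z$, and the distinction between skew and parallel associated subgroups, which is applied there to diagrams over $\bpq$ and $\bpqp$. The simplification comes from applying that distinction in $\tbpqp$ itself, and from the function $\phi$ of Proposition~\ref{p:dist}, which replaces the analysis of geodesics.
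\end{remark}

\section{Preliminaries}\label{s:prelim}

We write $f\lesssim g$ if there is a $C>0$ with $f(n)\le Cg(Cn+C)+Cn+C$ for all $n$, and $f\simeq g$ if $f\lesssim g\lesssim f$. Our convention is $[x,y]=x^{-1}y^{-1}xy$. Fix $p>q>0$, so that $\alpha>1$ and $2^\alpha q=2p$. Put $G=\tbpqp$, let $d$ be its word metric, and let $\chi\colon G\to\Z$ be the homomorphism that records the exponent sum of $\theta$.

The presentation of $G$ displays it as an HNN extension of $A=\langle a,b,z\rangle\cong\Z^3$. We call each of $s^{\pm1},t^{\pm1},\theta^{\pm1}$ a \emph{stable letter}, and define
\[
c_s=c_t=a^q,\qquad c_{s^{-1}}=a^pb,\qquad c_{t^{-1}}=a^pb^{-1},\qquad c_\theta=c_{\theta^{-1}}=b .
\]
The subgroup associated to a stable letter $e$ is $A_e=\langle c_e,z\rangle$, and for all $k,l\in\Z$,
\begin{equation}\label{e:rel}
e^{-1}\,(c_e^{\,k}z^l)\,e=c_{e^{-1}}^{\,k}\,z^{\,l+k\chi(e)} .
\end{equation}
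In $A/\langle z\rangle=\Z^2$ the four elements $a^q$, $a^pb$, $a^pb^{-1}$, $b$ become $(q,0)$, $(p,1)$, $(p,-1)$, $(0,1)$. \emph{Any two of these vectors are linearly independent.}

An \emph{expression} is a formal product $g_0e_1g_1\cdots e_rg_r$ in which the $e_i$ are stable letters and $g_i\in A$. A \emph{pinch} is a segment $e^{-1}ge$ with $g\in A_e$. By \eqref{e:rel} a pinch can be replaced by an element of $A$, so every element of $G$ has an expression without pinches. \emph{Britton's Lemma} \cite[\S IV.2]{LS} says that an expression with $r\ge1$ that represents an element of $A$ must contain a pinch.

An expression $e_1g_1\cdots e_rg_r$ with $r\ge1$ is \emph{cyclically reduced} if no $e_ig_ie_{i+1}$ (indices mod $r$) is a pinch. Its \emph{rotations} are the expressions $e_{i+1}g_{i+1}\cdots e_ig_i$. The next lemma is classical \cite[\S IV.2]{LS}. As it is usually stated for one stable letter, we recall the proof.

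\begin{lemma}[Collins' Lemma]\label{l:collins}
Let $u$ and $v$ be cyclically reduced. Then $v$ is not conjugate into $A$, and if $u\sim v$, then $y^{-1}uy$ equals a rotation of $v$ for some $y\in A$.
\end{lemma}

\begin{proof}
The Bass--Serre tree \cite{Serre} has vertex set $G/A$, with $xA$ adjacent to $xeA$. Let $v=e_1g_1\cdots e_rg_r$ and $v_i=e_1g_1\cdots e_ig_i$. The vertices $v^mv_iA$ ($m\in\Z$, $0\le i<r$) form a line, since a backtrack would be a pinch, and $v$ translates this line. So $v$ fixes no vertex, and the line is its axis. Likewise the vertex $A$ is on the axis of $u$. If $xux^{-1}=v$, then $xA$ is on the axis of $v$. Thus $xy=v^mv_i$ for some $y\in A$, $m$ and $i$, and then $y^{-1}uy=v_i^{-1}vv_i$.
\end{proof}

Cyclic reduction can be achieved without rewriting, simply by bracketing a word.

\begin{lemma}\label{l:cyclic}
Every word $w$ has a cyclic permutation that either represents an element of $A$, or is a cyclically reduced expression $e_1w_1\cdots e_rw_r$ in which the $w_i$ are (possibly empty) subwords representing elements of $A$.
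\end{lemma}

\begin{proof}
Suppose no cyclic permutation of $w$ represents an element of $A$. Then $w$ contains a stable letter, so some cyclic permutation has the form $e_1w_1\cdots e_rw_r$ with $r\ge1$ and each $w_i$ representing an element of $A$. Take $r$ as small as possible. If there is a pinch $e_iw_ie_{i+1}$, then $r\ge2$ and we may rotate so that $i=r-1$. If $r=2$, the whole word then represents an element of $A$. If $r>2$, the subword $w_{r-2}e_{r-1}w_{r-1}e_rw_r$ does, and $r$ can be lowered. Both are contradictions.
\end{proof}

\section{Snowflake words and the distortion of $A$ in $\tbpqp$}\label{s:dist}

We begin with the snowflake recursion of \cite{BB}.

\begin{lemma}\label{l:snow}
There is an integer $L$ such that $d(1,c_e^N)\le L|N|^{1/\alpha}$ for every stable letter $e$ and every $N\in\Z$.
\end{lemma}

\begin{proof}
For $N\ge0$, write $N=2pM+\epsilon$ with $0\le\epsilon<2p$. Then
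\[
a^N=a^\epsilon\,(s^{-1}a^{qM}s)\,(t^{-1}a^{qM}t)\qquad\text{and}\qquad 0\le qM\le N/2^\alpha .
\]
So the numbers $\ell_m=\max\{d(1,a^N)\mid 0\le N\le 2^{\alpha m}\}$ satisfy $\ell_0\le1$ and $\ell_{m+1}\le2\ell_m+2p+3$. By induction, $\ell_m+2p+3\le(2p+4)2^m$. Given $N\ge1$, the least $m\ge0$ with $N\le2^{\alpha m}$ has $2^m\le 2N^{1/\alpha}$, whence $d(1,a^{\pm N})\le(4p+8)N^{1/\alpha}$. The lemma follows, because $(a^pb)^N=s^{-1}a^{qN}s$, $(a^pb^{-1})^N=t^{-1}a^{qN}t$ and $b^N=a^{-pN}(a^pb)^N$.
\end{proof}

For the opposite estimate we use a function on $A$ that pinches do not change. Put $K=(2p)^\alpha$.

\begin{proposition}\label{p:dist}
If a word $w$ of length at most $n$ represents $a^ib^jz^l$, then
\[
|i|+|j|\le Kn^\alpha\qquad\text{and}\qquad |l|\le Kn^{\alpha+1}.
\]
\end{proposition}

\begin{proof}
Define $\phi\colon A\to[0,\infty)$ by
\[
\phi(a^ib^jz^l)=|i+pj|^{1/\alpha}+|i-pj|^{1/\alpha}.
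\]
Since $1/\alpha<1$, we have $\phi(gh)\le\phi(g)+\phi(h)$. Moreover $\phi(e^{-1}ge)=\phi(g)$ whenever $g\in A_e$. This follows from \eqref{e:rel}, because $\phi$ ignores $z$ and
\[
\phi(a^{qk})=2|qk|^{1/\alpha}=|2pk|^{1/\alpha}=\phi\big((a^pb^{\pm1})^k\big).
\]

Regard $w$ as an expression $g_0e_1g_1\cdots e_rg_r$. By Britton's Lemma it can be reduced to a single element of $A$ in at most $n/2$ steps, each of which replaces a pinch by an element of $A$ and multiplies that element with its two neighbours. Each of $a^{\pm1},b^{\pm1},z^{\pm1}$ has $\phi\le2p$, so the sum of $\phi$ over the $A$-entries is at most $2pn$ at the start. No step increases this sum. Hence every entry $g=a^{i'}b^{j'}z^{l'}$ that ever occurs, the final one included, satisfies
\[
|i'|+|j'|\le\max\{|i'+pj'|,|i'-pj'|\}\le\phi(g)^\alpha\le Kn^\alpha .
\]

The sum of the $z$-exponents of the entries starts at a value in $[-n,n]$ and ends at $l$. By \eqref{e:rel} it is altered only by pinches $\theta^{\mp1}(b^kz^{l'})\theta^{\pm1}$. Such a pinch alters it by $\pm k$, and we have just seen that $|k|\le Kn^\alpha$. So $|l|\le n+\frac n2Kn^\alpha\le Kn^{\alpha+1}$.
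\end{proof}

\section{Conjugacies between elements of $A$}\label{s:base}

\begin{lemma}\label{l:base}
Suppose that $g,h\in A$ are distinct and $x^{-1}gx=h$. Then there are integers $k\ne0$ and $l$ such that either
\begin{enumerate}
\item\label{i:st} $g,h\in\{a^{qk}z^l,\ (a^pb)^kz^l,\ (a^pb^{-1})^kz^l\}$, or
\item\label{i:th} $g=b^kz^l$ and $h=gz^{k\chi(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=g_0e_1g_1\cdots e_rg_r$ without pinches. As $A$ is abelian, $r\ge1$ and $g_0^{-1}gg_0=g$. The only possible pinch in $x^{-1}gx$ is $e_1^{-1}ge_1$, so $g\in A_{e_1}$ by Britton's Lemma. Repeating this argument, we see that $h$ is obtained from $g$ by applying \eqref{e:rel} with $e=e_1,\dots,e_r$ in turn. Now $g$ is not central, and by linear independence a non-central element of $A$ can be written in at most one way as $c^kz^l$ with $c\in\{a^q,a^pb,a^pb^{-1},b\}$. So the same $k\ne0$ appears at every step, and $c_{e_{i+1}}=c_{e_i^{-1}}$ for $1\le i<r$. Therefore either no $e_i$ is $\theta^{\pm1}$, which gives (\ref{i:st}), or every $e_i$ is, which gives (\ref{i:th}).
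\end{proof}

\begin{proposition}\label{p:lower}
$\CL_G\big((4L+4)n\big)\ge n^{\alpha+1}$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Let $N=\lceil n^\alpha\rceil$. Lemma~\ref{l:snow} gives $d(1,b^N)\le2Ln$, so $z^{nN}=[b^N,\theta^n]$ has length at most $(4L+2)n$. Thus $b$ and $bz^{nN}$ have total length at most $(4L+4)n$. They are conjugate by $\theta^{nN}$. Any conjugator $x$ falls under Lemma~\ref{l:base}(\ref{i:th}) with $k=1$, so $d(1,x)\ge\chi(x)=nN\ge n^{\alpha+1}$.
\end{proof}

\begin{remark}
In \cite[\S6]{BR} the last step is justified by a retraction of $G$ onto the Heisenberg group $H=\langle b,\theta,z\rangle$. That retraction is not available, since $b^2=(s^{-1}a^qs)(t^{-1}a^{-q}t)$ dies in the abelianisation of $G$ but not in that of $H$. Lemma~\ref{l:base} takes its place.
\end{remark}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

In view of Proposition~\ref{p:lower}, it is enough to show that
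\begin{equation}\label{e:upper}
\CL_G(n)\le n+p(p+1)K\,n^{\alpha+1}.
\end{equation}
Let $u\sim v$ be words with $|u|+|v|\le n$, where $n\ge1$. Replacing $u$ and $v$ by cyclic permutations changes $\CL(u,v)$ by at most $n$, so our task is to find cyclic permutations that have a conjugator of length at most $p(p+1)Kn^{\alpha+1}$. By Lemmas~\ref{l:cyclic} and~\ref{l:collins} we may assume that $u$ and $v$ both represent elements of $A$, or else are both cyclically reduced.

Suppose first that they represent elements of $A$, that $u\ne v$ in $G$, and that $x^{-1}ux=v$. In case (\ref{i:st}) of Lemma~\ref{l:base}, one of $s^{\pm1}$, $t^{\pm1}$, $(s^{-1}t)^{\pm1}$ conjugates $u$ to $v$. In case (\ref{i:th}), $\theta^{\chi(x)}$ does so, and Proposition~\ref{p:dist}, applied to $u^{-1}v=z^{k\chi(x)}$, gives $|\chi(x)|\le Kn^{\alpha+1}$.

Now suppose that
\[
u=e_1u_1\cdots e_ru_r\qquad\text{and}\qquad v=f_1v_1\cdots f_mv_m
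\]
are cyclically reduced, the $u_i$ and $v_i$ being subwords that represent elements of $A$. Put $c=c_{e_1}$ and $c'=c_{e_r^{-1}}$. \emph{If some rotation of $u$ has $c\ne c'$, we replace $u$ by that rotation.} We then use Collins' Lemma to rotate $v$ so that $y^{-1}uy=v$ for some $y\in A$.

The only possible pinch in $v^{-1}y^{-1}uy=1$ is $f_1^{-1}y^{-1}e_1$, and the only possible pinch in $uyv^{-1}y^{-1}=1$ is $e_r(u_ryv_m^{-1})f_m^{-1}$. So Britton's Lemma tells us that
\begin{equation}\label{e:two}
y\in\langle c,z\rangle\qquad\text{and}\qquad u_r\,y\,v_m^{-1}\in\langle c',z\rangle .
\end{equation}
As $z$ is central, we may take $y=c^k$. Then $d(1,y)\le(p+1)|k|$, and it remains to bound $|k|$.

\smallskip
\noindent\emph{The skew case: $c\ne c'$.} Work in $A/\langle z\rangle=\Z^2$, and let $\xi=(i,j)$ be the image of $u_rv_m^{-1}$. This word has length at most $n$, so $|i|+|j|\le Kn^\alpha$ by Proposition~\ref{p:dist}. By \eqref{e:two}, $\xi+kc$ is a multiple of $c'$, and so $k\det(c,c')=-\det(\xi,c')$. Here $\det(c,c')$ is a non-zero integer, and the coordinates of $c'$ are at most $p$ in absolute value. Hence $|k|\le pKn^\alpha$.

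\smallskip
\noindent\emph{The parallel case: $c=c'$.} Our choice of rotation means that $c_{e_i^{-1}}=c_{e_{i+1}}$ for all $i$ (mod $r$). So by \eqref{e:rel}, conjugation by $e_iu_i$ takes $c_{e_i}$ to $c_{e_{i+1}}z^{\chi(e_i)}$. Going once around $u$, we get $u^{-1}cu=cz^{\chi(u)}$, and therefore
\[
u^{-1}v=(u^{-1}c^{-k}u)\,c^k=z^{-k\chi(u)} .
\]
If $\chi(u)=0$, then $u=v$ in $G$ and we may take $k=0$. Otherwise $|k|\le|k\chi(u)|\le Kn^{\alpha+1}$ by Proposition~\ref{p:dist}.

\smallskip
This proves \eqref{e:upper}, and with it Theorems~\ref{t:main} and~\ref{t:exists}. \qed

\section{Conjugacy in $\bpq$ and $\bpqp$}\label{s:quot}

The \emph{annular Dehn function} $\Ann(n)$ of a finitely presented group \cite{BC} is the least number such that, for all conjugate words $u,v$ with $|u|+|v|\le n$, some conjugating word $x$ has $\Area(x^{-1}uxv^{-1})\le\Ann(n)$. Taking $v$ to be empty, and then $x$ to be a shortest conjugator, gives the inequalities
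\begin{equation}\label{e:ann}
\dehn(n)\le\Ann(n)\le\dehn\big(2\CL(n)+n\big)
\end{equation}
of Brick and Corson \cite{BC}.

\begin{proof}[Proof of Theorem~\ref{t:aux}]
The group $\bpqp$ is the HNN extension of $\langle a,b\rangle\cong\Z^2$ described by \eqref{e:rel} with $z=1$, and for $\bpq$ one also omits $\theta^{\pm1}$. Our proof of the upper bound \eqref{e:upper} and our proof of Lemma~\ref{l:snow} apply to both groups with $z$ deleted. Case (\ref{i:th}) of Lemma~\ref{l:base} can no longer occur, and the parallel case always gives $u=v$. The conjugators that remain either have length at most $2$ or have the form $c^k$ with $|k|\le pKn^\alpha$, in which case their length is at most $L(pK)^{1/\alpha}n$ by Lemma~\ref{l:snow}. So $\CL(n)\lesssim n$, and $n\lesssim\CL(n)$ holds by the definition of $\lesssim$. Finally, $\dehn_{\bpq}(n)\simeq n^{2\alpha}$ by the theorem of Brady and Bridson \cite{BB}, so \eqref{e:ann} gives $\Ann_{\bpq}(n)\simeq n^{2\alpha}$.
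\end{proof}

\end{document}
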